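# Globally Optimal Stochastic Encryption for Quantized Sequential Detection with Arbitrary Delay Tolerances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensors can delay an eavesdropper's sequential test by randomly flipping their quantized bits. Zhang and Wang asked which flipping probabilities maximize the asymptotic gap between the expected sample sizes of the eavesdropper and the legitimate fusion center, when the relative slowdown of the latter is limited by prescribed tolerances. For symmetric quantizers and sufficiently small tolerances, they proved that the optimum flips only one bit value. We solve the problem for every one-bit quantizer and all positive tolerances. We determine exactly when the gap is bounded. In that case the optimum is the better of two candidates, each found from scalar equations with unique roots. Flipping only one bit value is optimal whenever both tolerances are at most 1, that is, whenever the legitimate delay may at most double. The constant 1 is sharp: beyond it, there are symmetric quantizers for which every optimal encryption flips both bit values. Flipping only one can lose an arbitrarily large factor.

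## I. Introduction

Suppose that sensors send one-bit messages to a legitimate fusion center (LFC), which decides between two hypotheses by the sequential probability ratio test (SPRT) [1]. An eavesdropping fusion center (EFC) receives the same messages. Under stochastic encryption, each bit is flipped before transmission with a probability that depends on its value. The LFC accounts for the flips, whereas the EFC keeps the likelihood ratio of the unencrypted data and thus runs a mismatched SPRT. Both tests slow down. The designer wants the gap between them to be large while the LFC's expected sample size under hypothesis $\mathcal H_i$ grows by a factor of at most $1+\kappa_i$.

Zhang and Wang [2] formulated this nonconvex problem in the regime of small error probabilities. For symmetric quantizers, their main result [2, Theorem 3] shows that the optimum is *one-sided*, meaning that only one bit value is ever flipped, provided that $\max\{\kappa_0,\kappa_1\}$ is below a non-explicit constant. We remove both the symmetry and the smallness assumptions.

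### A. Summary of Results

Theorem 1 gives the global optimum for all quantizers, priors and positive tolerances. The maximization reduces to two curves, and the objective is strictly unimodal on each.

Theorem 2 shows that, among instances with a bounded gap, one-sided encryption is optimal for all quantizers if and only if
$$\max\{\kappa_0,\kappa_1\}\le 1 .$$
For $\kappa_0=\kappa_1=\kappa>1$, the optimum exceeds the best one-sided value by a factor of at least $(1+\kappa)^2/(4\kappa)$ in the limit of reliable bits. On the other hand, one-sided encryption is optimal for all tolerances if the likelihood ratio of an unencrypted bit lies in $[1/22,22]$. Corollary 1 shows that our solution also determines, to first order, the value of the problem stated with exact expected sample sizes.

### B. Related Works

Stochastic encryption was introduced for estimation in [3] and optimized for fixed-sample-size detection in [4], [5]. A survey is given in [6]. Our model and optimization criterion are those of [2], which is the closest work and, to our knowledge, contains the strongest earlier result on this problem. The observation that the EFC's loss in rate is itself a Kullback–Leibler (KL) divergence appears in [2, Appendix B] for symmetric quantizers. Error exponents and stopping times of general mismatched SPRTs were studied in [7]. Proposition 1 below is a result of that standard kind, proved by Wald's method and included for completeness.

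Sections II and III set up the model and the two tests. Section IV solves the design problem, and Section V concludes. The lemmas are proved in the appendices.

## II. System Model and Stochastic Encryption

### A. Quantized and Encrypted Data

The quantized bits are i.i.d. Bernoulli$(p)$ under $\mathcal H_1$ and Bernoulli$(q)$ under $\mathcal H_0$, where $0<q<p<1$. The symmetric case of [2] is $p+q=1$. The priors are $\pi_0,\pi_1>0$. The encryption $\boldsymbol\Psi=[\psi_0,\psi_1]$ independently flips each bit of value $i$ with probability $\psi_i$. An encrypted bit $\tilde u_j$ then equals 1 with probability
$$x=(1-\psi_0-\psi_1)p+\psi_0\ \text{ under }\mathcal H_1,\qquad y=(1-\psi_0-\psi_1)q+\psi_0\ \text{ under }\mathcal H_0. \tag{1}$$

Write $\bar u=1-u$, $v_u=u\bar u$, $\operatorname{logit}u=\ln(u/\bar u)$, and $H(u,w)=u\ln(u/w)+\bar u\ln(\bar u/\bar w)$. For a pair $0<y<x<1$, put
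$$A=\ln\frac xy,\quad B=\ln\frac{\bar y}{\bar x},\quad d=x-y,\quad s=\operatorname{logit}x,\quad t=-\operatorname{logit}y,\quad \ell=A+B=s+t. \tag{2}$$
Let $A_0,B_0$ be the values of $A,B$ at $(x,y)=(p,q)$. Solving (1) gives
$$\psi_0=\frac{py-qx}{p-q},\qquad \psi_1=\frac{\bar q\bar x-\bar p\bar y}{p-q},$$
whose sum is less than 1. Hence the pair comes from an encryption if and only if
$$A\le A_0\quad\text{and}\quad B\le B_0. \tag{3}$$
Moreover, $\psi_0=0$ exactly when $A=A_0$, and $\psi_1=0$ exactly when $B=B_0$. We identify an encryption with its pair $(x,y)$.

Exchanging the hypotheses and complementing the bits maps $(p,q,x,y)$ to $(\bar q,\bar p,\bar y,\bar x)$. We call this *reflection*. It interchanges $A$ with $B$ and $\psi_0$ with $\psi_1$.

### B. The Tests at the Two Fusion Centers

The EFC's statistic after $N$ bits is a positive multiple of
$$S_N=\sum_{j\le N}(\tilde u_j-c),\qquad c=\frac{B_0}{A_0+B_0}\in(q,p). \tag{4}$$
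The EFC stops at the first time $\mathsf T_{\rm E}$ at which $S_N\notin(-\theta_0,\theta_1)$, and it accepts $\mathcal H_1$ at the upper threshold. The LFC's SPRT, with stopping time $\mathsf T_{\rm L}$, has the same form with $B/\ell$ in place of $c$.

As in [2], each center is given its best thresholds. They minimize its prior-weighted expected sample size (to within one sample) subject to false alarm probability at most $\alpha$ and miss probability at most $\beta$.

**Assumption 1.** The encryption satisfies $y<c<x$.

Thus the EFC's statistic drifts in the expected direction under each hypothesis. For $p+q=1$ we have $c=1/2$, and this is Assumption 2 of [2].

## III. Mismatched SPRT at the EFC

For $u\ne c$, let $u^*$ be the unique point on the other side of $c$ with $H(c,u^*)=H(c,u)$, and let $W(u)=|\operatorname{logit}u-\operatorname{logit}u^*|$. The map $u\mapsto u^*$ is a decreasing involution, and $q^*=p$. The difference $H(w,u)-H(w,u^*)$ is affine in $w$ and vanishes at $c$, so
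$$H(w,u)-H(w,u^*)=(w-c)(\operatorname{logit}u^*-\operatorname{logit}u). \tag{5}$$
Define
$$\begin{aligned}H_0&=H(y,x),& G_0&=(c-y)W(x)=H_0-H(y,x^*),\\ H_1&=H(x,y),& G_1&=(x-c)W(y)=H_1-H(x,y^*).\end{aligned}\tag{6}$$

Throughout, $\alpha,\beta\to0$ with $\ln\alpha/\ln\beta$ tending to a positive finite limit. We write $\tilde{\mathbb E}_i$ and $\mathbb E_i$ for expectations under $\mathcal H_i$ with and without encryption.

**Proposition 1.** Uniformly on compact subsets of $\{0<y<c<x<1\}$,
$$\tilde{\mathbb E}_0\mathsf T_{\rm E}=\frac{\ln(1/\beta)}{G_0}+O(1),\qquad \tilde{\mathbb E}_1\mathsf T_{\rm E}=\frac{\ln(1/\alpha)}{G_1}+O(1). \tag{7}$$
The same formulas hold for $\mathsf T_{\rm L}$ with $H_i$ in place of $G_i$.

*Proof.* By (5), $e^{W(y)S_N}$ is the likelihood ratio of Bernoulli$(y^*)$ to Bernoulli$(y)$ data. The overshoot is at most 1, and under $y^*$ the walk stays positive forever with positive probability. A change of measure therefore places the false alarm probability between $Ce^{-W(y)\theta_1}$ and $e^{-W(y)\theta_1}$, with $C>0$ locally uniform in $(x,y)$. The miss probability is treated likewise. Hence the thresholds
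$$\theta_1=\frac{\ln(1/\alpha)}{W(y)},\qquad \theta_0=\frac{\ln(1/\beta)}{W(x)}$$
are admissible, and no admissible threshold is smaller by more than a constant.

For any admissible thresholds, Wald's identity gives
$$(1-\beta)\theta_1-(\theta_0+1)e^{-W(x)\theta_0}\le (x-c)\,\tilde{\mathbb E}_1\mathsf T_{\rm E}\le\theta_1+1,$$
and similarly under $\mathcal H_0$. So the expressions in (7) are lower bounds for every admissible choice, and the thresholds above attain both. For the LFC, replace $c$ by $B/\ell$, which makes $y^*=x$. ∎

## IV. Optimal Stochastic Encryption

### A. Optimization Formulation

Fix $\kappa_0,\kappa_1>0$. The design problem is
$$\sup_{\boldsymbol\Psi}\ \sum_{i=0}^1\pi_i\big(\tilde{\mathbb E}_i\mathsf T_{\rm E}-\tilde{\mathbb E}_i\mathsf T_{\rm L}\big)\quad\text{s.t.}\quad y<c<x,\quad \tilde{\mathbb E}_i\mathsf T_{\rm L}\le(1+\kappa_i)\mathbb E_i\mathsf T_{\rm L}\ \ (i=0,1). \tag{8}$$
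Put $w_0=\pi_0\ln(1/\beta)$, $w_1=\pi_1\ln(1/\alpha)$, and
$$h_0=\frac{H(q,p)}{1+\kappa_0},\qquad h_1=\frac{H(p,q)}{1+\kappa_1},\qquad \Lambda(x,y)=\min_i\frac{H_i}{h_i},\qquad f_i=\frac1{G_i}-\frac1{H_i}.$$
The leading-order form of (8) is
$$\text{maximize}\quad J=w_0f_0+w_1f_1\quad\text{s.t.}\quad y<c<x,\quad A\le A_0,\quad B\le B_0,\quad \Lambda\ge1. \tag{9}$$
For $p+q=1$ we have $u^*=1-u$, and (9) is exactly the problem treated in [2, Theorem 3]. We solve it for arbitrary $w_0,w_1>0$.

### B. Reduction to Two Curves

By (6), $J=0$ when $x=y^*$, and $J>0$ otherwise. The curve $x=y^*$ divides $\{y<c<x\}$ into the region
$$\mathcal S_1=\{x<y^*\}=\{y<x^*\}=\{B/B_0<A/A_0\} \tag{10}$$
and the region $\mathcal S_0=\{x>y^*\}$. Reflection interchanges these regions, as well as the indices of $H_i,G_i,\kappa_i,w_i$. It therefore suffices to study $\mathcal S_1$.

**Lemma 1.** If a point is moved within $\mathcal S_1$ to a different point, and none of $x$, $y$ and $H_i$ increases, then $f_i$ strictly increases.

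The encryption $[0,1-\tau]$ gives $(x,y)=(\tau p,\tau q)$. Along this segment each $H_i$ is positive, convex in $\tau$, and tends to 0 as $\tau\to0$, so it is strictly increasing. Let $(x_e,y_e)$ be the unique point of the segment with $\Lambda=1$. It is the strongest encryption that flips only ones and respects the tolerances. Also, $\Lambda(y^*,y)$ decreases strictly to 0 on $[q,c)$. Let $y_n\in(q,c)$ be the point where it equals 1.

**Lemma 2.** Every feasible point of (9) has $x\ge x_e$ and $y\ge y_e$. If $x_e>c$, the following also hold.

1. For each $y\in[y_e,y_n)$, the equation $\Lambda(x,y)=1$ has a unique solution $\hat x(y)>y$. The curve $\mathcal C=\{(\hat x(y),y):y_e\le y<y_n\}$ is feasible and lies in $\mathcal S_1$. Its only one-sided point is $(x_e,y_e)$.
2. Every feasible point of $\mathcal S_1\setminus\mathcal C$ has a smaller value of $J$ than some point of $\mathcal C$.
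3. There is $y_s\in[y_e,y_n]$ such that, along $\mathcal C$, only the constraint $H_0\ge h_0$ is active for $y<y_s$, and only $H_1\ge h_1$ is active for $y>y_s$. On the latter arc, $J$ strictly increases as $y$ decreases.

Both lemmas are proved in Appendix A. The remaining arc is a level curve of $H_0$. We have
$$\partial_sH_0=\partial_tH_1=d,\qquad \partial_tH_0=\ell v_y,\qquad \partial_sH_1=\ell v_x. \tag{11}$$
Put
$$a=x-c,\qquad b=c-y,\qquad \sigma=\frac{\ell v_y}{d},\qquad \epsilon=\frac{\ell^2v_xv_y}{d^2}=\Big(\frac{\ell/2}{\sinh(\ell/2)}\Big)^2<1.$$
From now on, a prime denotes $d/dt$ along the level curve of $H_0$ through the given point. Thus $s'=-\sigma$. Differentiating $H(c,u^*)=H(c,u)$ gives
$$\frac{dW(x)}{ds}=\frac{x-x^*}{c-x^*},\qquad \frac{dW(y)}{dt}=\frac{y^*-y}{y^*-c},$$
and hence
$$f_0'=\frac{\sigma b\frac{x-x^*}{c-x^*}-v_yW(x)}{G_0^2},\qquad f_1'=\frac{d(1-\epsilon)}{H_1^2}-\frac{a\frac{y^*-y}{y^*-c}-\sigma v_xW(y)}{G_1^2}. \tag{12}$$
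In $\mathcal S_1$ we have $b(x-x^*)/(c-x^*)>d$ and $W(x)<\ell$, so $f_0'>0$. We may therefore write
$$J'=f_0'\,(w_0-w_1R),\qquad R=-f_1'/f_0'. \tag{13}$$

The next two lemmas contain the main work. They are proved in Appendices C and D.

**Lemma 3.** At every point of $\mathcal S_1$ with $R\ge0$,
$$\frac{H_1}{d}>\frac{13}4,\qquad A>3.1,\qquad \frac{B}{B_0}<\frac{A}{2A_0}. \tag{14}$$

**Lemma 4.** At every point of $\mathcal S_1$ with $R\ge0$, we have $R'>0$.

### C. Optimal Solution for Arbitrary Tolerances

Write $R(y)$ for the value of $R$ at $(\hat x(y),y)$. By (10) and the last inequality in (14), $R(y)<0$ near $y_n$. We set $R(y_n)=-\infty$.

**Theorem 1.** Let $0<q<p<1$ and $\kappa_0,\kappa_1,w_0,w_1>0$. The objective of (9) is bounded if and only if
$$\Lambda\Big(c,\frac{cq}{p}\Big)<1\quad\text{and}\quad\Lambda\Big(1-\frac{\bar c\,\bar p}{\bar q},\,c\Big)<1. \tag{15}$$
If (15) fails, then $J\to\infty$ along feasible one-sided encryptions.

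If (15) holds, then $J$ has a unique maximizer $P_1=(\hat x(y^\circ),y^\circ)$ on the feasible part of $\mathcal S_1$, where
$$y^\circ=\begin{cases}y_e,&\text{if }y_s=y_e\text{ or }R(y_e)\le w_0/w_1,\\ y_s,&\text{if }y_s>y_e\text{ and }R(y_s)\ge w_0/w_1,\\ \text{the unique root of }R(y)=w_0/w_1\text{ in }(y_e,y_s),&\text{otherwise.}\end{cases}\tag{16}$$
Reflection gives the unique maximizer $P_0$ on the feasible part of $\mathcal S_0$. The global maximizers of (9) are the points of $\{P_0,P_1\}$ with the larger value of $J$.

*Proof.* The first condition in (15) says that $x_e>c$. If it fails, then $(\tau p,\tau q)$ is feasible for all $\tau\in(c/p,1]$. As $\tau\downarrow c/p$, we have $G_1\to0$ while $H_1\ge h_1$, so $J\to\infty$. The second condition is the reflection of the first.

Assume (15). By Lemma 2, it suffices to maximize $J$ on the part of $\mathcal C$ with $y_e\le y\le y_s$. If this part is not a single point, it is a level curve of $H_0$. Traverse it with $t$ increasing, that is, from $y_s$ to $y_e$. By Lemma 4, once $R$ is nonnegative it increases strictly for the rest of the arc. By (13), $J'$ therefore has at most one zero, and it is positive before that zero and negative after it. If $y_s=y_n$, then $J'$ is initially positive. This gives (16) and uniqueness.

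The same argument applies to $\mathcal S_0$, and $J=0$ on the curve separating the two regions. ∎

The optimum can thus be computed by one-dimensional root finding. One finds $y_e$, $y_n$ and $y_s$, applies (16), repeats this for the reflected problem, and compares two values.

**Corollary 1.** Under (15), the value of the exact problem (8) is $(1+o(1))\max\{J(P_0),J(P_1)\}$.

*Proof.* Wald's lower bounds [1] state that any test meeting the error constraints, with $\alpha+\beta<1$, satisfies
$$\tilde{\mathbb E}_0\mathsf T\ge \frac{H(\alpha,1-\beta)}{H_0},\qquad \tilde{\mathbb E}_1\mathsf T\ge \frac{H(\beta,1-\alpha)}{H_1}.$$
Hence, for each $\delta>0$, the feasible set of (8) eventually lies in that of (9) with tolerances $\kappa_i+\delta$. For small $\delta$, condition (15) persists, and the latter set is compact by Lemma 2 and its reflection. On it, the two objectives divided by $\ln(1/\alpha)$ converge uniformly to the same continuous function. Letting $\delta\downarrow0$ gives the upper bound.

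Conversely, each maximizer of the limit problem is a limit of encryptions with $\Lambda>1$. To see this, increase $x$ slightly if the maximizer is two-sided, and decrease the flipping probability if it is one-sided. Each such encryption is eventually feasible for (8), by Proposition 1. This gives the lower bound. ∎

### D. The Sharp Range of One-Sided Optimality

**Theorem 2.** Let $\kappa_0,\kappa_1,w_0,w_1>0$.

1. Assume (15). Then $P_1$ is one-sided if $\kappa_0\le1$ or $p/q\le22$, and $P_0$ is one-sided if $\kappa_1\le1$ or $\bar q/\bar p\le22$. In particular, every optimal encryption is one-sided if $\max\{\kappa_0,\kappa_1\}\le1$.
2. Let $\max\{\kappa_0,\kappa_1\}>1$ and $q=1-p$. For all $p$ sufficiently close to 1, condition (15) holds and every optimal encryption has $\psi_0,\psi_1>0$. If $\kappa_0=\kappa_1=\kappa$, then
$$\liminf_{p\to1}\frac{\max J}{\max_{\text{one-sided}}J}\ge\frac{(1+\kappa)^2}{4\kappa}.$$

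*Proof.* 1) Let $F(u)=u/(e^u-1)$, which is decreasing and log-concave. Since $H_0=B-y\ell$ and $y=(e^B-1)/(e^\ell-1)$,
$$\frac{H_0}{B}=1-\frac{F(A+B)}{F(B)}.$$
This expression increases in both $A$ and $B$. By (3), every feasible point therefore satisfies
$$\frac B{B_0}\ge\frac{H_0}{H(q,p)}\ge\frac1{1+\kappa_0}.$$
If $\kappa_0\le1$, the last inequality in (14) fails at every feasible point. If $p/q\le22$, then $A\le\ln22<3.1$, so the second inequality fails. In either case $R(y_e)<0$, and (16) gives $P_1=(x_e,y_e)$. The statement about $P_0$ follows by reflection.

2) By reflection, assume that $\kappa_0\ge\kappa_1$, and that $w_1\ge w_0$ if the tolerances are equal. As $p\to1$, both $h_i$ tend to infinity. Since $c=1/2$ and $H(u,1/2)\le\ln2$, condition (15) eventually holds.

Consider points with $H_0=h_0$ and $\ln(1/y)\sim\varrho h_0$, for a fixed $\varrho>1$. The equation $H(y,x)=h_0$ gives $\bar x\sim e^{-h_0}$. Consequently,
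$$H_1\sim\varrho h_0,\qquad H(y,x^*)\sim e^{-h_0},\qquad H(x,y^*)\sim(\varrho-1)h_0e^{-h_0}.$$
By (6), $f_0\sim e^{-h_0}/h_0^2$ is negligible compared with $f_1$, and
$$J\sim w_1\,\frac{\varrho-1}{\varrho^2}\,\frac{e^{-h_0}}{h_0}. \tag{17}$$

The point of the segment $(\tau p,\tau q)$ with $H_0=h_0$ has $x\to1$ and $y\sim q$. It thus has $\varrho=1+\kappa_0$ and eventually $H_1>h_1$, so it is $(x_e,y_e)$. By Lemma 1, it is the best feasible encryption with $\psi_0=0$. By reflection, the best one with $\psi_1=0$ has
$$J\sim w_0\frac{\kappa_1}{(1+\kappa_1)^{2}}\frac{e^{-h_1}}{h_1},$$
which is asymptotically no larger. So the best one-sided value is given by (17) with $\varrho=1+\kappa_0$.

Now choose $\varrho\in[2,1+\kappa_0)$ with $\varrho>(1+\kappa_0)/(1+\kappa_1)=h_1/h_0$. Take $y=e^{-\varrho h_0}$ and $H_0=h_0$. This point is eventually feasible, because $H_1\sim A\sim\varrho h_0$, $B\sim h_0$ and $A_0=B_0\sim(1+\kappa_0)h_0$. Since $(\varrho-1)/\varrho^2$ is strictly decreasing for $\varrho\ge2$, it beats every one-sided encryption. For equal tolerances we may take $\varrho=2$, which gives the stated ratio. ∎

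### E. Examples

For a mean shift $\theta$ in unit-variance Gaussian noise, quantized at the midpoint, $p/q=\bar q/\bar p\le22$ whenever $\theta\le3.4$. This includes the example $\theta=1$ of [2]. There, one-sided encryption is optimal for all tolerances for which a maximum exists.

For a two-sided instance, take $p=0.9999=1-q$, $w_0=w_1=1$, and equal tolerances $\kappa\approx4.725$ chosen so that $x_e=0.8$. The best one-sided value is $J\approx0.1345$. The point of $\mathcal C$ with $y=5\times10^{-4}$ has $\boldsymbol\Psi\approx[0.00042,\,0.1991]$ and $J\approx0.1375$.

## V. Conclusions

We have solved the asymptotic design problem for stochastic encryption of i.i.d. one-bit data, without symmetry or small-tolerance assumptions. One-sided encryption is optimal for every quantizer precisely when the LFC's delay is allowed at most to double. For larger tolerances, (16) determines when both bit values should be flipped and by how much. The likelihood-ratio bound 22 is only a convenient sufficient condition, and we do not claim that it is sharp.

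## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $K_0=H(y,x^*)$ and $K_1=H(x,y^*)$. In $\mathcal S_1$ we have $y<x^*$ and $x<y^*$, so both quantities strictly increase when $x$ or $y$ decreases. The function $f_i=K_i/[H_i(H_i-K_i)]$ increases in $K_i$ and decreases in $H_i$. ∎

*Proof of Lemma 2.* On $\{x>y\}$, each $H_i$ strictly increases in $x$ and strictly decreases in $y$. If $y<y_e$ and (3) holds, then $\Lambda(x,y)\le\Lambda(yp/q,y)<1$. If $y\ge y_e$ and $x<x_e$, then again $\Lambda<1$. This proves the first assertion.

For $y\in[y_e,y_n]$ we have $\Lambda(y_n^*,y)\ge1$. So $H_i=h_i$ has a unique solution $\hat x_i(y)\in(y,y_n^*]$, which is smooth and strictly increasing in $y$. Then $\hat x=\max\{\hat x_0,\hat x_1\}$. For $y<y_n$ we get $c<x_e\le\hat x(y)<y_n^*<y^*$, so $\mathcal C\subset\mathcal S_1$.

If $y_e<y\le q$, then $\Lambda(yp/q,y)>1$, so $\hat x(y)<yp/q$. If $y>q$, then $\hat x(y)<y^*<p<yp/q$. Thus $A<A_0$ on $\mathcal C$ except at $(x_e,y_e)$, and $B<B_0$ throughout by (10). This proves 1).

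A feasible point of $\mathcal S_1$ has $\Lambda(y^*,y)>1$, so $y\in[y_e,y_n)$ and $x\ge\hat x(y)$. Lowering $x$ to $\hat x(y)$ and applying Lemma 1 proves 2).

By (11), the level curves of $H_0$ and $H_1$ have slopes $ds/dt=-\sigma$ and $-\sigma/\epsilon$, respectively. Hence $\hat x_0-\hat x_1$ has a positive $t$-derivative at each of its zeros, so it has at most one zero. This gives $y_s$. Along a level curve of $H_1$, both $x$ and $y$ decrease in $t$, and $dH_0/dt=\ell v_y(1-1/\epsilon)<0$. Lemma 1 applies to both $f_0$ and $f_1$ and proves 3). ∎

## Appendix B: Inequalities for Two Bernoulli Distributions

Let $E(u)=u/(1-e^{-u})$, with $E(0)=1$, and
$$F(u)=E(-u)=E(u)-u=e^{-u}E(u).$$
The function $E$ is convex and log-concave, with slope in $(0,1)$. The product $\epsilon(u)=E(u)F(u)=[(u/2)/\sinh(u/2)]^2$ decreases from 1 on $u\ge0$, and $\epsilon=\epsilon(\ell)$. It follows that
$$1\le E(u)\le e^{u/2},\qquad e^{-u}\le F(u)\le e^{-u/2}\qquad(u\ge0).$$

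For any pair $0<y<x<1$, put $m=H(x,y)/d$ and $n=H(y,x)/d$. Direct calculation gives
$$\begin{gathered}d=x(1-e^{-A})=\bar x(e^B-1),\qquad m=E(A)-F(B),\qquad n=E(B)-F(A),\qquad m+n=\ell,\\ \frac{v_x}d=\frac{e^A}{e^\ell-1}=\bar x+\frac1{e^\ell-1},\qquad \frac{v_y}d=\frac{e^B}{e^\ell-1}=y+\frac1{e^\ell-1},\\ \partial_sm=\frac{nv_x}d,\qquad \partial_sn=1-\frac{nv_x}d,\qquad\partial_tn=\frac{mv_y}d.\end{gathered}\tag{18}$$
Reflection interchanges $m$ and $n$.

**Lemma 5.** Every pair satisfies
$$1-F(\ell)\le m,n\le E(\ell)-1, \tag{19}$$
$$m\le E(A)\,n,\qquad n\le E(B)\,m, \tag{20}$$
$$n^2v_x/d\le\min\{1,m/2\},\qquad m^2v_y/d\le\min\{1,n/2\}, \tag{21}$$
$$\min\{1,n/m\}\,nv_x/d\ge(1-n)/2. \tag{22}$$

*Proof.* Each of $m,n$ is the increment of the convex function $E$ over an interval of length $\ell$ containing 0. This gives (19).

Since $\epsilon(A)\le1$ and $E(B)+F(B)\ge2$,
$$E(A)n\ge E(A)E(B)-1\ge E(A)+E(B)-2\ge m.$$
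With reflection, this gives (20).

Next, $n^2\le(e^{B/2}-e^{-A})^2\le e^B-e^{-A}=d/v_x$. For fixed $y$, we also have
$$\partial_s(2v_ym^2)=4mn\,v_xv_y/d\le\epsilon d\le d=\partial_s(nd).$$
Both $2v_ym^2$ and $nd$ vanish as $x\downarrow y$, so $2v_ym^2\le nd$. These two bounds and their reflections give (21).

Finally, $v_x/d=e^AF(\ell)/\ell\ge E(A)^2F(\ell)/\ell$. By (20), $n/\ell\ge1/(2E(A))$ and $\min\{1,n/m\}\ge1/E(A)$. So the left side of (22) is at least $F(\ell)/2$, and (19) completes the proof. ∎

## Appendix C: Proof of Lemma 3

Fix a point of $\mathcal S_1$ with $R\ge0$, and put $z=y^*$. Then $y<x^*<c<x<z$. Unsubscripted $A,B,\ell,d,m,n$ refer to the pair $y<x$. The subscripts 1, 2 and 3 on these six symbols refer to the pairs $y<z$, $x<z$ and $x^*<x$, respectively. In particular, $G_1=a\ell_1$ and $G_0=b\ell_3$. Define
$$r=\frac{d_2}d,\qquad \rho=\frac{d_2}{d_1}=\frac r{1+r},\qquad \gamma=\frac{G_1}{H_1},\qquad k=1-\gamma=\frac{rn_2}m,$$
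$$\nu=\frac m{m_1},\qquad M=n+m_2,\qquad L=\ell_1-\gamma\ell=\ell_2+k\ell.$$
The identity $H(z,y)=H(z,x)+H(x,y)+d_2\ell$ yields
$$m_1=m+\rho M,\qquad n_1=n_2+(1-\rho)M. \tag{23}$$
Hence $\phi=(1-\nu)/k$ is positive and satisfies
$$\frac1\phi=\frac{rn_2}m+\frac{(1+r)n_2}M. \tag{24}$$

**Step 1: a consequence of $R\ge0$.** By (5), $m_1=(z-c)\ell_1/d_1$, so $\ell_1'=\ell_1/m_1$. Therefore
$$\frac{G_1'}{G_1}=\frac1{m_1}-\xi,\qquad \frac{H_1'}{H_1}=\frac{1-\epsilon}m,\qquad\text{where }\ \xi=\frac{\sigma v_x}a=\frac{\epsilon\ell_1}{\gamma\ell m}. \tag{25}$$
It follows that
$$Y:=-mG_1f_1'=\nu-\gamma-X,\qquad X:=m\xi-\gamma\epsilon=\frac{\epsilon L}{\gamma\ell}+\epsilon k, \tag{26}$$
and $R\ge0$ means $Y\ge0$.

From $kH_1=\bar x\ell_2-A_2$ and $H_1=A-\bar x\ell$ we get $\bar xL=A_2+kA$. Since $\epsilon/\ell=\sigma x\bar x/d$,
$$X\ge k\Big(\frac\Theta\gamma+\epsilon\Big),\qquad \Theta:=\sigma E(A)=E(A+B)F(A). \tag{27}$$
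As $\nu-\gamma=k(1-\phi)$, we conclude that
$$\phi+\frac\Theta{1-k}+\epsilon\le1. \tag{28}$$

**Step 2: $m>13/4$.** Suppose that $m\le13/4$. Since $r=(1-e^{-B_2})/(e^B-1)$, inequality (20) gives
$$(1+r)n_2=kme^B+n_2e^{-B_2}\le kme^B+m_2.$$
By (24), $1/\phi\le k+\max\{1,kme^B/n\}$.

If the maximum equals 1, then $\phi\ge1/(1+k)$. The Cauchy–Schwarz inequality and (28) give $(1+\sqrt\Theta)^2\le2$, so $\Theta<0.18$. But $A<E(A)\le m+1\le4.25$, so $\Theta\ge\epsilon(A)\ge\epsilon(4.25)>0.26$. This is a contradiction.

Otherwise $\phi\ge\mu/k$, where $\mu=n/(n+me^B)$, and Cauchy–Schwarz gives
$$(\sqrt\mu+\sqrt\Theta)^2+\epsilon\le1. \tag{29}$$
For fixed $B$, each of $\mu,\Theta,\epsilon$ decreases in $A$. For $\mu$, this holds because $m/\ell$ is the slope of the chord of $E$ over $[-B,A]$. For $\Theta=\epsilon(A)E(A+B)/E(A)$, it follows from log-concavity. We may thus increase $A$ until $m=13/4$ without losing (29).

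Then $E(A)=13/4+F(B)>E(3.1)$. This gives $F(A)<0.15$, $n>0.85E(B)$, and $\mu\ge F(B)/(4+F(B))$. If $B\in[B_-,B_+]$ and $E(\hat A)\ge13/4+F(B_-)$, then $A\le\hat A$, and so
$$\mu\ge\frac{F(B_+)}{4+F(B_+)},\qquad \Theta\ge E(\hat A+B_-)F(\hat A),\qquad\epsilon\ge\epsilon(\hat A+B_+).$$
These bounds, rounded down, are as follows.

| $[B_-,B_+]$ | $\hat A$ | $\sqrt\mu\ge$ | $\sqrt\Theta\ge$ | $\epsilon\ge$ |
|---|---|---|---|---|
| $[0,0.5]$ | 4.20 | 0.40 | 0.52 | 0.20 |
| $[0.5,1]$ | 3.95 | 0.35 | 0.59 | 0.17 |
| $[1,1.5]$ | 3.75 | 0.31 | 0.65 | 0.14 |
| $[1.5,2]$ | 3.60 | 0.26 | 0.72 | 0.11 |
| $[2,3]$ | 3.46 | 0.194 | 0.784 | 0.06 |
| $[3,4.5]$ | 3.30 | 0.11 | 0.89 | 0.02 |
| $[4.5,\infty)$ | 3.20 | 0 | 1.02 | 0 |

Every row contradicts (29). Hence $m>13/4>E(3.1)$, and (18) gives
$$A>3.1,\qquad F(A)<0.15,\qquad A>3.1+F(B),\qquad n>0.85E(B),\qquad \ell>4.1. \tag{30}$$

**Step 3: reduction of the last inequality in (14).** Since $B_0/A_0=c/\bar c=(B+B_2)/(A+A_2)$, that inequality is equivalent to
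$$\frac{B_2}B-\frac{2A_2}A>1. \tag{31}$$
Keep $x,y$ fixed and let $z$ vary freely in $(x,1)$. Identity (23) remains valid. The left side of (31) strictly increases in $z$, because $zA/(\bar zB)\ge xA/(\bar xB)=E(A)/F(B)>2$.

Let $\Omega(z)$ be the right side of (24). We claim that it also increases in $z$. Its first term is $H(x,z)/H_1$, which increases. Its second term is $n_2/(n_1-n_2)$, and by (18) and (23),
$$\frac{\partial\ln(n_2/n_1)}{\partial\operatorname{logit}z}=\frac{1-\rho}{n_1n_2}\Big[M-\frac{n_2^2v_z}{d_2}-M(1-\rho)\frac{n_2v_z}{d_2}\Big].$$
The bracket is nonnegative. Indeed, $n_2^2v_z/d_2\le m_2/2\le M/2$ by (21). Also $1-\rho\le x/z=e^{-A_2}$, so (18) and (19) give
$$(1-\rho)\frac{n_2v_z}{d_2}\le\frac{E(\ell_2)-1}{e^{\ell_2}-1}\le\frac12.$$

By (28), $\Omega(y^*)=1/\phi>1$. It therefore suffices to find one $z$ at which the left side of (31) is at least 1 and $\Omega(z)<1$.

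**Step 4: the comparison point.** Choose $z$ so that $e^{B_2}-1=\frac32(e^B-1)$, and put $u=e^{-B_2/2}\in(0,1)$. Then
$$r=\tfrac32u^2,\qquad e^B=\tfrac13+\tfrac1r,\qquad e^{A_2}=1+(1-e^{-A})r.$$

We have $B_2-B\ge1-e^{B-B_2}=rB/(3F(B))$. So the left side of (31) is at least 1 provided that $A\ge6\chi$, where $\chi=F(B)A_2/r$. From $A_2/r\le\ln(1+r)/r\le(1+r)^{-1/2}$ and $F(B)\le e^{-B/2}$,
$$\chi\le\min\Big\{F(B),\ \Big(\frac43+\frac r3+\frac1r\Big)^{-1/2}\Big\}.$$
If $r\le1$, then $6\chi\le5\sqrt{3/8}+F(B)<A$ by (30). If $1\le r\le3/2$, then $F(B)\ge e^{-B}\ge3/4$, and $6\chi\le6\sqrt{2/5}<3.85<A$. This proves the first requirement.

For the second, put $D=M-(1+r)n_2$ and $Q=r(1+r)n_2^2$. Then $\Omega<1$ is equivalent to $D(m-rn_2)>Q$. Using (18), $(1+r)F(A_2)\ge E(A_2)$ and $rE(B_2)=\frac32F(B_2)$, we get
$$D\ge2E(A_2)-F(A)-\tfrac52F(B_2)-[E(B_2)-E(B)].$$
Here $F(A)<0.15$ and $F(B_2)\le u$. By convexity in $u^2$,
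$$E(B_2)-E(B)\le B_2-B=\ln\frac3{2+u^2}\le0.41(1-u^2).$$
The function $E(\ln(1+w))=1+\int_0^1\ln(1+\tau w)\,d\tau$ is increasing and concave in $w$, and it exceeds $3/2$ at $w=1.425$. Since $(1-e^{-A})r\ge1.425u^2$, it follows that $2E(A_2)\ge2+u^2$. Altogether,
$$D\ge1.44-2.5u+1.41u^2>0.$$

Next, $n_2\le1/u-\ln(1+r)/r$, and
$$\sqrt{1+r}\,\frac{\ln(1+r)}r=\sqrt{\epsilon(\ln(1+r))}\ge\sqrt{\epsilon(\ln2.5)}>0.96.$$
Hence
$$Q\le1.5\Big(\sqrt{1+1.5u^2}-0.96u\Big)^2\le1.5-0.9u.$$
The last inequality holds at $u=0$ and $u=1$, and its left side is convex. Therefore
$$(rn_2)^2=\frac{r}{1+r}Q\le\frac{\sqrt r}{2}Q\le0.62u(1.5-0.9u)<0.65^2,$$
so $m-rn_2>2.6$. Finally,
$$2.6D-Q\ge2.244-5.6u+3.666u^2>0,$$
because the discriminant is negative. This proves (31) and the lemma. ∎

## Appendix D: Proof of Lemma 4

We keep the notation of Appendix C, with $z=y^*$ and $Y\ge0$. Put
$$g=-\frac{x''}{x'},\qquad g_0=-\frac{f_0''}{f_0'},\qquad V=\frac{n_1^2v_z}{d_1},\qquad Z=X+Y=\nu-\gamma,\qquad \vartheta=\frac XZ\in(0,1].$$
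We must show that $\Sigma:=mG_1f_0'R'=-mG_1f_1''+g_0Y$ is positive.

**Step 1: an identity for $\Sigma$.** We have $x'=-\sigma v_x$, $y'=-v_y$, $\ell'=1-\sigma$, and $(\operatorname{logit}z)'=b/(z-c)=n_1/m_1$. Differentiating $G_1=a\ell_1$ twice and $H_1'=d+\ell x'$ once gives
$$\frac{G_1''}{G_1}=g\xi-\frac{2\xi}{m_1}+\frac{(1-\rho)\sigma}{m_1\ell}-\frac V{m_1^3},\qquad \frac{mH_1''}{H_1}=\frac\sigma\ell+\epsilon\Big(g-\frac{2-\sigma}\ell\Big).$$
Substitute these and (25) into
$$-G_1f_1''=\frac{G_1''}{G_1}-2\Big(\frac{G_1'}{G_1}\Big)^2-\gamma\Big[\frac{H_1''}{H_1}-2\Big(\frac{H_1'}{H_1}\Big)^2\Big].$$
Using $\nu-m\xi=Y+\gamma(1-\epsilon)$ and $\gamma-\nu^2=m\rho M/m_1^2-Z$, we obtain
$$\begin{aligned}\Sigma={}&gX+(g_0+2\xi)Y-\frac{2Z}m+\frac{2\rho M-\nu V}{m_1^2}\\&+\frac{2\epsilon}{m\ell}\big[(1-\epsilon)L-\gamma n\big]+\frac\sigma\ell\big[\nu(1-\rho)-\gamma-\gamma\epsilon\big].\end{aligned}\tag{32}$$

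**Step 2: the second line of (32).** Since $\gamma<\nu<1$, we have $Z\le\nu k$. As $\Theta\ge\sigma m$, inequality (27) gives $\sigma m/\gamma+\epsilon\le\vartheta\nu$. In particular,
$$\sigma m+\epsilon\le\vartheta,\qquad \sigma/m\le\vartheta/m_1^2. \tag{33}$$
Next, $L\ge m_2+n_2+km=m_2+km/\rho$, and $\epsilon L/\ell\le X\le\vartheta k$ by (26). So
$$k/L\le\rho/m,\qquad \epsilon/\ell\le\vartheta\rho/m. \tag{34}$$
By (23), $m_1Z=km-\gamma\rho M$. Hence
$$L-\gamma n\ge m_1Z/\rho+(1+\gamma)m_2\ge mZ/\rho+2\gamma m_2.$$
Moreover, $\rho\le d_2x/(zd)=(1-e^{-\ell_2})v_x/d$, and $1-e^{-\ell_2}\le2(1-F(\ell_2))\le2m_2$ by (19). Thus $\sigma\rho\le\min\{1,2m_2\}\,\epsilon/\ell$.

Write $U=\gamma\sigma\rho/m$. The preceding bounds give
$$\frac{2\epsilon}{m\ell}\big[(1-\epsilon)L-\gamma n\big]\ge2\sigma Z+2U-\frac{2\epsilon}mX, \tag{35}$$
$$\frac\sigma\ell\big[\nu(1-\rho)-\gamma-\gamma\epsilon\big]\ge-\frac{\gamma\sigma(\rho+\epsilon)}\ell\ge-(1+\vartheta)U. \tag{36}$$

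**Step 3: the term containing $g_0$.** By (5), $n_3=(c-x^*)\ell_3/d_3$ and $m_3=a\ell_3/d_3$. So $d\ell_3/ds=\ell_3/n_3$, and (12) becomes
$$f_0'=\frac{v_y\Gamma}{d\,b\,\ell_3n_3},\qquad\Gamma=\ell-\frac{n_3d}b>0.$$
Put $\omega=1+dn_3/ds$. Logarithmic differentiation, with $\ell d'/d=\sigma-\epsilon$, yields
$$g_0=1-2y+\frac{2v_y}b-\frac{\sigma\omega}{n_3}-\frac{1+\epsilon-2\sigma+\sigma\omega(1+a/b)}\Gamma. \tag{37}$$

The quantity $-\operatorname{logit}x^*$ has $s$-derivative $m_3/n_3$. By (18) and (21),
$$\omega=2-\frac{n_3v_x}{d_3}+\frac{m_3^2v_{x^*}}{n_3d_3}\le\frac52-\frac{n_3v_x}{d_3}.$$
Since $1/a=(1+n_3/m_3)/d_3$, inequality (22) gives
$$\omega-\frac{2n_3v_x}a\le\frac52-\frac{n_3v_x}{d_3}\Big(3+\frac{2n_3}{m_3}\Big)\le\frac52n_3.$$
That is, $\sigma\omega/n_3-2\xi\le5\sigma/2$.

By (18), $n_3\le n$. Hence $b\Gamma\ge b\ell-H_0=H_1-a\ell=H_1L/\ell_1$, which implies
$$\frac a{b\Gamma}\le\frac\gamma L,\qquad \frac1\Gamma\le\frac{b\ell_1}{H_1L}=\frac1m\Big(1+\frac{\gamma n}L\Big).$$
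Insert these bounds, $\omega\le5/2$ and $v_y/b\ge y$ into (37):
$$g_0+2\xi\ge1-\frac{5\sigma}2-\frac{1+\epsilon+\sigma/2}m\Big(1+\frac{\gamma n}L\Big)-\frac{5\sigma\gamma}{2L}.$$
By (33) and (34), $1+\epsilon+\sigma/2\le1+\vartheta$ and $Y/L\le(1-\vartheta)\nu\rho/m$. Since $\gamma<\nu$, we conclude that
$$(g_0+2\xi)Y\ge\Big(1-\frac{5\sigma}2-\frac{1+\epsilon+\sigma/2}m\Big)Y-\frac{\rho n}{m_1^2}-\frac52(1-\vartheta)U. \tag{38}$$

**Step 4: conclusion.** By (33), the multiples of $U$ in (35), (36) and (38) sum to
$$-\frac32(1-\vartheta)U\ge-\frac32\vartheta(1-\vartheta)\frac{\rho}{m_1^2}\ge-\frac{3\rho}{8m_1^2}.$$
Hence (32) gives
$$\Sigma\ge C_XX+C_YY+\frac{\rho(n+2m_2-3/8)-\nu V}{m_1^2}, \tag{39}$$
where
$$C_X=g+2\sigma-\frac{2+2\epsilon}m,\qquad C_Y=1-\frac\sigma2-\frac{3+\epsilon+\sigma/2}m.$$

We first show that the last term of (39) is nonnegative. By (19) and (30), $n\ge1-F(4.1)>7/8$. If $\nu<1/2$, then $\rho M>m>3$ by (23), while $V\le1$ by (21), and the claim follows. If $\nu\ge1/2$, then (23) and (28) give $n_1/n_2=1+\phi/\nu\le1+1/\nu$, so $\nu(n_1/n_2)^2\le9/2$. By (21),
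$$\nu V=\rho\,\nu\Big(\frac{n_1}{n_2}\Big)^2\frac{n_2^2v_z}{d_2}\le\frac92\rho\min\Big\{1,\frac{m_2}2\Big\}\le\rho\Big(2m_2+\frac12\Big),$$
and the claim follows again.

It remains to bound $C_X$ and $C_Y$. Differentiating $-x'=\ell v_xv_y/d$ and using (18) and $\sigma<1$, we get
$$g=1-\frac1\ell-\sigma x+\frac{2-\sigma}{e^\ell-1}\ge1-\frac1\ell-\sigma x.$$
Since $x\ell=H_1+B$, we also have $\epsilon=\sigma(\bar xm+F(B))$. Therefore
$$mC_X\ge m-3+\frac n\ell-2\sigma F(B).$$
By (30),
$$2\sigma\ell F(B)=2\ell F(\ell)E(B)\le2\epsilon(4.1)E(B)<0.6E(B)<n.$$
Thus $mC_X\ge m-3$. By (33), $mC_Y=m-3-\epsilon-\sigma(m+1)/2\ge m-3-\vartheta$. Substituting into (39) gives
$$\Sigma\ge\frac Zm\big[m-3-\vartheta(1-\vartheta)\big]\ge\frac Zm\Big(m-\frac{13}4\Big)>0,$$
where the last inequality is Lemma 3. ∎
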